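\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\jb}[1]{\langle #1\rangle}
\begin{document}

\title[A Quantitative Refinement of Hilbert's 1888 Theorem]{A Quantitative Refinement of Hilbert's 1888 Theorem: Volumes of the Separating Cones along the Veronese Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

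\begin{abstract}
Goel, Hess and Kuhlmann joined the cone of sums of squares to the cone of positive semi-definite $(n+1)$-ary $2d$-ics by a filtration
$$\Sigma_{n+1,2d}=C_0\subseteq C_1\subseteq\ldots\subseteq C_{k-n}=\cP_{n+1,2d}$$
and decided which inclusions are strict. We measure how large the gaps are. Firstly, we show that the logarithmic volume of $C_i$ is asymptotically an explicit affine function of the dimension of a monomial space attached to $C_i$. The error, relative to the total gap, is $O(1/\log n)$ uniformly in $d$ and $i$. For fixed $d$, this determines the volume radius of every $C_i$ up to a constant factor. Secondly, for fixed $d$, we separate in volume cones that are polynomially close in the filtration. Thirdly, for fixed $d$, we show that each single strict inclusion has a dilation factor of order $n^d$, the same order as the whole filtration.
\end{abstract}
\maketitle

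\section{Introduction}
\subsection{General Overview}
By Hilbert's theorem \cite{Hilbert}, the cone $\Sigma=\Sigma_{n+1,2d}$ of sums of squares (SOS) is smaller than the cone $\cP=\cP_{n+1,2d}$ of positive semi-definite (PSD) forms unless $n=1$, $d=1$ or $n=d=2$. Goel, Hess and Kuhlmann \cite{GHK,GHK2} placed cones $C_i$ between the two, using a flag of varieties that ends in the Veronese variety. Their refinement of Hilbert's theorem, completed in \cite[Theorem C]{GHK2}, says that for $n\geq3$, $d\geq2$ and $k=\binom{n+d}{n}-1$,
\begin{equation}\label{strict}
\Sigma=C_0=\ldots=C_n\subsetneq C_{n+1}\subsetneq\ldots\subsetneq C_{k-n}=\cP .
\end{equation}
For $n=2$ and $d\geq3$, the strict inclusions start one step later. Further properties of these cones appear in \cite{GHK3}.

The witnesses for (\ref{strict}) are extremal forms on the boundary of $\cP$. They leave open whether the $C_i$ differ appreciably in size. For the two ends of the filtration and fixed $d$, this was settled by Blekherman \cite{Ble}: the volume radii of the natural bases of $\Sigma$ and $\cP$ have orders $n^{-d/2}$ and $n^{-1/2}$. Related estimates are in \cite{BB,Erg}. We know of no earlier estimates specific to the intermediate cones, and we address the following question:
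\begin{center}($Q$) \textit{How large are the gaps in (\ref{strict})?}\end{center}

\subsection{Preliminaries}
Throughout, $n,d\geq2$. Constants in $O(\cdot)$ are absolute. Those in $O_d(\cdot)$ and $\asymp_d$, and the positive constants $c_d$, depend only on $d$. Let $\cF_l$ be the space of real forms of degree $l$ in $X_0,\ldots,X_n$. Put $D_l:=\dim\cF_l=\binom{n+l}{n}$ and $N:=D_{2d}$, with $\cF_l=0$ and $D_l=0$ for $l<0$. The differences $D_l-D_{l-1}$ are non-decreasing, and $D_{l-1}/D_l=l/(n+l)$ for $l\geq0$. Hence
\begin{equation}\label{dims}
1-\frac{hn}{2d}\leq\frac{D_{2d-h}}{N}\leq\Big(1+\frac n{2d}\Big)^{-h}\qquad(h\geq0).
\end{equation}

\subsubsection*{\textbf{The Cone Filtration}}
Let $m_0>_{lex}\ldots>_{lex}m_k$ be the monomials of degree $d$. For $0\leq i\leq k-n$, let $V_i\subseteq\PP^k$ be the Zariski closure of the set of all $[z]$ with $(z_0,\ldots,z_{n+i})=(m_0(x),\ldots,m_{n+i}(x))$ for some $x\in\mathbb C^{n+1}$. The cone $C_i$ consists of the forms $q(m_0,\ldots,m_k)$, where $q$ is a real quadratic form that is non-negative on $V_i(\R)$. We write
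$$U_i:=\mathrm{span}\{m_0,\ldots,m_{n+i}\},\qquad \theta_i:=\frac{\dim U_i^2}{N}.$$
A product of spaces always means the span of all products. The space $U_i^2$ is called $\mathfrak S_{n+i}$ in \cite{GHK2}, and \cite[Theorem 3.1]{GHK2} gives
\begin{equation}\label{face}\cP\cap U_i^2\subseteq C_i.\end{equation}

\subsubsection*{\textbf{Volumes and Dilation Factors}}
We view forms as functions on the unit sphere $S^n$, with its uniform probability measure and the norms $\|\cdot\|_p$. Unless stated otherwise, $\cF_l$ carries the $L^2$ inner product. For a cone $\Sigma\subseteq C\subseteq\cP$, set
$$\widehat C:=\Big\{f\in C\ \Big|\ \int f\leq1\Big\},\qquad v(C):=\vol\widehat C,\qquad \cK(C):=\widehat C-\widehat C .$$
For $C\subseteq C'$, the ratio $v(C)/v(C')$ is the probability that a uniformly chosen form of mean one in $C'$ lies in $C$. With $\widetilde C:=\{f-1\mid f\in C,\ \int f=1\}$, the \textit{dilation factor} is
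$$\varrho(C,C'):=\inf\{\lambda\geq1\mid\widetilde{C'}\subseteq\lambda\widetilde C\}.$$

\subsubsection*{\textbf{The Gap Constant}}
Let $(x)_l$ be the rising factorial. We define
$$\kappa:=\frac{n+1}2,\qquad b_l:=\frac{(\kappa)_l}{l!},\qquad R_l:=\frac{D_l\,b_{2l}}{b_l^2},\qquad \delta:=\min\{d,n^2\},$$
$$\Gamma=\Gamma(n,d):=\frac12\log\frac{R_\delta}{n},\qquad \varepsilon:=\frac{\Gamma}{\log n}.$$
For fixed $d$ we have $\Gamma=\frac{d-1}2\log n+O_d(1)$. For $d\geq n$, formula (\ref{binom}) below gives $\Gamma=\frac n4\log\min\{d/n,n\}+O(n)$.

\begin{lem}\label{ranges} We have $1=O(\varepsilon)$. Moreover:
\begin{enumerate}
\item[(I)] If $d\leq n^{2/3}$, then $d=O(\varepsilon)$.
\item[(II)] If $n^{2/3}<d\leq n^{4/3}$, then $dn^{-2/3}\log n=O(\varepsilon)$.
\item[(III)] If $d>n^{4/3}$, then $n=O(\varepsilon)$.
\end{enumerate}
\end{lem}
\begin{proof} We have $R_0=1$ and
$$\frac{R_{s+1}}{R_s}=\frac{(2\kappa+s)(\kappa+2s)}{2(\kappa+s)^2}\Big(1+\frac{\kappa}{2s+1}\Big)\geq1+\frac\kappa{2s+1}.$$
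Thus $R_\delta/n\geq(n+3)(n+7)/(12n)>3/2$. It follows that $\log n=O(\Gamma)$ and $\log R_\delta=O(\Gamma)$. In the ranges (I) and (II), use $\log R_d\geq d\log(1+\frac n{4d})$. This is at least a constant times $d\log n$ in (I), and at least a constant times $\min\{d,n\}\geq dn^{-1/3}$ in (II). In (III), the indices $n\leq s<n^{4/3}$ contribute at least a constant times $n\log n$ to $\log R_\delta$.
\end{proof}

\subsubsection*{\textbf{Classical Tools}}
For a convex body $K$ in an $r$-dimensional Euclidean space, let $|K|$ be its volume divided by that of the unit ball, with $|K|=1$ if $r=0$. Let $\Pi_E$ be the orthogonal projection onto a subspace $E$. Besides standard facts on Gaussian and log-concave measures (see \cite{AGM}), we use the following results.
\begin{enumerate}
\item[(T1)] (Rogers--Shephard, see \cite{AGM}.) $|K|\leq|K-K|\leq4^r|K|$. If $K=-K$, then $|K|=e^{O(r)}|K\cap E|\,|\Pi_{E^\perp}K|$ for every subspace $E$.
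\item[(T2)] (Milman--Pajor \cite{MP}.) If $K$ has centroid $0$, then $|K|\leq2^r|K\cap-K|$.
\item[(T3)] (Urysohn, see \cite{AGM}.) $|K|^{1/r}\leq2r^{-1/2}\,\E\sup_{x\in K}\langle\xi,x\rangle$ for a standard Gaussian vector $\xi$.
\item[(T4)] (Kellogg \cite{Kel}.) A form $p$ of degree $l$ satisfies $|\nabla p|\leq l\|p\|_\infty$ on the unit ball.
\item[(T5)] (Non-commutative Khintchine inequality, see \cite[\S9.8]{Pis}.) For $p\geq2$, a centred Gaussian symmetric $D\times D$ matrix $T$ has expected Schatten norm $\E\|T\|_{S_p}=O(\sqrt p\,D^{1/p}\|\E T^2\|_{op}^{1/2})$.
\item[(T6)] (Dougall, see \cite[Theorem 6.8.2]{AAR}.) For $\lambda>0$, let $G_l=G_l^{(\lambda)}$ be the Gegenbauer polynomials, with $G_l(1)=(2\lambda)_l/l!$, and let $\beta_l=(\lambda)_l/l!$. Then
$$G_aG_b=\sum_c\frac{c+\lambda}{s+\lambda}\,\frac{\beta_{s-a}\beta_{s-b}\beta_{s-c}}{\beta_s}\,\frac{G_s(1)}{G_c(1)}\,G_c .$$
The sum is over $|a-b|\leq c\leq a+b$ with $s=\frac12(a+b+c)$ an integer.
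\item[(T7)] (Lorentz \cite{Lor}.) Let $P_l\in\mathrm{span}\{x^s\mid\vartheta l\leq s\leq l\}$ be uniformly bounded on $[0,1]$ along a sequence $l\to\infty$. Then $P_l\to0$ on $[0,\vartheta^2)$.
\end{enumerate}

\subsection{Structure of the Paper and Main Results}
In Section \ref{sec:structure}, we write $C_i$ as a sum of two cones and construct small majorants inside $U_i^2$. In Section \ref{sec:ends}, we estimate all sections and projections of $\cK(\Sigma)$ and $\cK(\cP)$. Section \ref{sec:A} combines these to prove the first main result, which holds for every degree and every position in the filtration.

\begin{mainthm}\label{A} There is an absolute constant $c$ such that, for all $n,d\geq2$ and $0\leq i\leq j\leq k-n$,
$$\left|\frac1N\log\frac{v(C_j)}{v(C_i)}-(\theta_j-\theta_i)\,\Gamma(n,d)\right|\leq c\,\frac{\Gamma(n,d)}{\log n}.$$
In particular,
$$\left(\frac{v(C_j)}{v(C_i)}\right)^{1/N}\asymp_d\ n^{(\theta_j-\theta_i)(d-1)/2}.$$
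\end{mainthm}

\noindent Blekherman's gap between $\Sigma$ and $\cP$ is the case $(i,j)=(0,k-n)$ of the second formula. Every exponent in between occurs along the filtration (Corollary \ref{curve}).

Theorem \ref{A} separates $C_i$ from $C_j$ once $\theta_j-\theta_i>c/\log n$. In Section \ref{sec:B}, a packing argument reaches polynomially small differences when $d$ is fixed.

\begin{mainthm}\label{B} For $n,d\geq2$ and $0\leq i<j\leq k-n$,
$$\frac{v(C_j)}{v(C_i)}\geq\left(c_d\,\frac{(\theta_j-\theta_i)^{3/4}\,n^{(d-1)/2}}{\log n}\right)^{(\theta_j-\theta_i)N}.$$
\end{mainthm}

\noindent Consequently, for polynomially many $i$, all but an exponentially small proportion of the forms in $C_{i+1}$ lie outside $C_i$ (Corollary \ref{many}). Finally, Section \ref{sec:C} treats every individual strict inclusion in (\ref{strict}).

\begin{mainthm}\label{C} For $n\geq3$, $d\geq2$ and $n\leq i<k-n$,
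$$1+c_d\,n^d\leq\varrho(C_i,C_{i+1})\leq\varrho(\Sigma,\cP)\leq9^d\binom{n+d}{d}.$$
\end{mainthm}

\noindent The proofs of Theorems \ref{A} and \ref{B} do not use (\ref{strict}). The proof of Theorem \ref{C} uses it in at most $d+4$ variables.

\section{Decomposition of $C_i$ and Majorants in $U_i^2$}\label{sec:structure}
This section shows that $C_i$ agrees with $\Sigma$ modulo $U_i^2$, and that $\cP\cap U_i^2$ is large inside $U_i^2$.

\begin{lem}\label{decomp} $C_i=\Sigma+(\cP\cap U_i^2)$.\end{lem}
\begin{proof} $(\supseteq)$ This follows from (\ref{face}).

$(\subseteq)$ Let $f=q(m_0,\ldots,m_k)$ with $q\geq0$ on $V_i(\R)$. Write $q(u,y)=q_0(u)+2y^tBu+y^tAy$, where $u$ collects the first $n+i+1$ coordinates, and put $u(x):=(m_0(x),\ldots,m_{n+i}(x))^t$. Then $q(u(x),y)\geq0$ for all real $x,y$. Hence $A$ is positive semi-definite and $Bu(x)$ lies in its range. With the pseudo-inverse $A^+$,
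$$q(u(x),y)=(y+A^+Bu(x))^tA(y+A^+Bu(x))+p(x),$$
where $p\in U_i^2$ and $p(x)=\min_yq(u(x),y)\geq0$. Now substitute the remaining monomials for $y$.
\end{proof}

We shall use the following bookkeeping twice. Mark some monomials, involving $r$ variables altogether. Cut the ordered list of variables into at most $2r+1$ \textit{blocks}: each of these $r$ variables is a block, and so is each maximal interval of other variables. The \textit{type} of a monomial is the vector $\alpha=(\alpha_B)_B$ of its degrees in the blocks. Whether a monomial lexicographically precedes, equals or follows a marked monomial depends only on its type. Let $s_B$ be the Euclidean norm of the block $X_B$. Then $s^{2\alpha}=\prod_Bs_B^{2\alpha_B}$ is a positive combination of squares of monomials of type $\alpha$.

\begin{prop}\label{major} For each $i$ there are a subspace $E\subseteq U_i^2$ of codimension $O(n^{-1/3}N)$ and a form $w\in U_i^2$ such that, on $S^n$,
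$$0\leq w\leq e^{O(\varepsilon)}\qquad\text{and}\qquad|p|\leq w\ \text{ for all }p\in E\text{ with }\|p\|_\infty\leq1.$$
\end{prop}
\begin{proof} We distinguish two cases.

\noindent\underline{Case 1}: $d\leq n^{4/3}$. Write monomials as words with non-decreasing indices. Let $h:=\lceil dn^{-2/3}\rceil$, let $m^*$ consist of the first $h$ letters of $m_{n+i}$, and let $W\subseteq\cF_h$ be spanned by the monomials $>_{lex}m^*$. The monomials of $W$ are stable under lowering indices. Therefore
$$W\cF_{d-h}\subseteq U_i\subseteq(W+\R m^*)\cF_{d-h}.$$
Set $E:=W^2\cF_{2d-2h}$. Every monomial in $U_i^2\setminus E$ is divisible by $m^*$. By (\ref{dims}), there are at most $D_{2d-h}\leq2dN/(nh)\leq2n^{-1/3}N$ of them.

Mark $m^*$, fix a unit vector $\omega_B$ in each block, and let $p\in E$ with $\|p\|_\infty\leq1$. The form $P(s):=p((s_B\omega_B)_B)$ in the real variables $s_B$ is bounded by $1$ on the unit ball. Grouping its monomials by their first letter gives $P=\sum_Bs_BP_B$, where
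$$s_BP_B=P(0,\ldots,0,s_B,s_{B+1},\ldots)-P(0,\ldots,0,0,s_{B+1},\ldots).$$
By (T4), $|P_B|\leq2d$ on the ball. Iterating, we get $P=\sum_{|\gamma|=2h}s^\gamma P_\gamma$ with $|P_\gamma|\leq(2d)^{2h}$.

The first $2h$ letters of a monomial of $E$ arise from a monomial of $W^2$ by lowering indices, so they form a monomial of $W^2$. Hence $P_\gamma\neq0$ only if $\gamma$ is a sum of two types occurring in $W$. There are at most $\binom{3h}h\leq8^h$ such types $\alpha$. On the sphere we obtain
$$|p|\leq(2d)^{2h}\Big(\sum_\alpha s^\alpha\Big)^2\leq w:=(32d^2)^h\,|X|^{2d-2h}\sum_\alpha s^{2\alpha}\leq(32d^2)^h .$$
Here $w\in E$, and $h\log(32d^2)=O(\varepsilon)$ by Lemma \ref{ranges}.

\noindent\underline{Case 2}: $d>n^{4/3}$. Let $a-1$ be the exponent of $X_0$ in $m_{n+i}$, so that $X_0^a\cF_{d-a}\subseteq U_i\subseteq X_0^{a-1}\cF_{d-a+1}$. Put
$$h:=\lceil dn^{-4/3}\rceil,\qquad c:=a+2,\qquad r:=c+h,\qquad E:=X_0^{2r}\cF_{2d-2r}.$$
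The codimension of $E$ in $U_i^2$ is at most $(2h+6)(D_{2d}-D_{2d-1})=O(n^{-1/3}N)$. If $r>d$, take $w=0$. Assume from now on that $r\leq d$.

We first dominate $E$ near the equator $X_0=0$. Let $T$ be the normalized error of the best uniform approximation of $x^d$ by $x^r,\ldots,x^{d-1}$ on $[0,1]$. By the alternation theorem, we may assume that $|T|\leq1$ and $T(x_j)=(-1)^j$ at points $0<x_0<\ldots<x_{d-r}\leq1$. Since $T'$ has at most $d-r$ positive zeros, $x_{d-r}=1$. Applying (T7) to the powers of $T$ gives $x_0\geq(r/d)^2$.

Let $p\in E$ with $\|p\|_\infty\leq1$. On a great circle $(\sin\psi,\omega\cos\psi)$, both $p$ and $T(\sin^2\psi)$ equal $\sin^{2d}\psi$ times a polynomial in $\cot\psi$ of degree at most $2(d-r)$. The second function takes the values $\pm1$ alternately at $2(d-r)+1$ points of $(0,\pi)$. Interpolate at these points. Beyond the extreme nodes, the Lagrange polynomials alternate in sign. Hence
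\begin{equation}\label{gap}|p|\leq T(X_0^2)\quad\text{on }S^n\cap\{X_0^2\leq x_0\}.\end{equation}

To treat the rest of the sphere, let $u(\psi)$ be a non-zero multiple of $\sin^c\psi\,G^{(c)}_{d-c}(\cos\psi)$. By \cite[(4.7.11)]{Sze},
$$u''+qu=0,\qquad q(\psi):=d^2-\frac{c(c-1)}{\sin^2\psi}.$$
On $(0,\pi/2]$ the function $q$ increases, and $q\geq d^2(1-c^2/r^2)\geq dh$ when $\sin\psi\geq r/d$. Normalize $u$ so that $u^2+u'^2/q=1$ at $\pi/2$. The identities
$$(u^2+u'^2/q)'=-q'u'^2/q^2,\qquad(qu^2+u'^2)'=q'u^2$$
show that $u^2+u'^2/q\geq1$ and $|u'|\leq d$ wherever $q>0$. On the initial interval where $q\leq0$, we have $(uu')'\geq0$, so $uu'\geq0$, so $(u'^2)'=-2quu'\geq0$. By symmetry, $|u'|\leq d$ everywhere. Bernstein's inequality then gives $|u''|\leq d^2$.

The trigonometric polynomial $u'^2/(dh)+u''^2/(dh)^2$ is even and $\pi$-periodic. It has degree at most $2d$ and vanishes to order $2a$ at $0$. So it equals $T_1(\sin^2\psi)$ with $T_1\in\mathrm{span}\{x^a,\ldots,x^d\}$. By the above,
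$$0\leq T_1\leq2(d/h)^2\leq2n^{8/3}\ \text{ on }[0,1],\qquad T_1\geq1\ \text{ on }[(r/d)^2,1].$$
Let $w\in X_0^{2a}\cF_{2d-2a}\subseteq U_i^2$ be the form that equals $(T+2T_1)(X_0^2)$ on $S^n$. Where $X_0^2\leq x_0$, we have $w\geq|p|$ by (\ref{gap}). Elsewhere $w\geq1\geq|p|$. Finally, $w\leq1+4n^{8/3}=e^{O(\varepsilon)}$.
\end{proof}

\section{Sections and Projections of $\cK(\cP)$ and $\cK(\Sigma)$}\label{sec:ends}
In this section we show that, as far as volumes are concerned, the two ends of the filtration behave like Euclidean balls. Write $x\lessapprox y$ if $x\leq e^{O(\varepsilon N)}y$, and $x\approx y$ if this holds in both directions. Call a symmetric convex body $K\subseteq\cF_{2d}$ \textit{round of radius} $\rho$ if
$$|K\cap E|\approx|\Pi_EK|\approx\rho^{\dim E}$$
uniformly over all subspaces $E$. By (T1), it suffices to check that $|K|\lessapprox\rho^N$ and that $|K\cap E|\gtrapprox\rho^{\dim E}$ for all $E$.

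\begin{prop}\label{roundP} The bodies $B_\infty:=\{p\in\cF_{2d}\mid\|p\|_\infty\leq1\}$ and $\cK(\cP)$ are round of radius $n^{-1/2}$.
\end{prop}
\begin{proof} Writing $p=\frac{1+p}2-\frac{1-p}2$ shows that $B_\infty\subseteq\cK(\cP)$. By rotation invariance, the centroid of $\widehat\cP$ is a constant in $(0,1)$. Hence (T1) and (T2) give $|\cK(\cP)|\leq8^N|B_\infty|$. It therefore suffices to treat $B_\infty$. Note that $\log\min\{d,n\}=O(\varepsilon)$.

For the upper bound we use gradients, as in \cite{Ble}. If $p\in B_\infty$, then the Poincar\'e inequality on $S^n$ and (T4) give $\|p-\int p\|_2\leq\min\{1,2d/\sqrt n\}$. Thus $|B_\infty|\lessapprox n^{-N/2}$.

For the lower bound we follow Gluskin \cite{Glu}. The sphere has a $\frac1{4d}$-net of size $M\leq2(n+1)(1+8d)^n$. By (T4), $\|p\|_\infty$ is at most twice the maximum of $|p|$ on the net. Since $N\geq(1+2d/n)^n$, there is $t$ with
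$$t^2=O(n\log\min\{d,n\}),\qquad e^{-t^2/2}\leq\min\{1/2,N/M\}.$$
Let $\xi$ be a standard Gaussian vector in a subspace $E$ of dimension $r$. Each value $\xi(x)$ has variance at most $N$. By \v Sid\'ak's lemma, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Therefore
$$\Pr(\|\xi\|_\infty\leq2t\sqrt N)\geq(1-e^{-t^2/2})^M\geq e^{-2N}.$$
The Gaussian density is at most $(2\pi)^{-r/2}$, and the unit ball has volume at most $(2\pi e/r)^{r/2}$. Hence $|B_\infty\cap E|\geq e^{-2N}(\frac r{eN})^{r/2}(2t)^{-r}\gtrapprox n^{-r/2}$.
\end{proof}

For $\Sigma$ we need the singular values of the Gram map. On $S^n$ we have $\cF_l=\bigoplus_j\cH_{l-2j}$, where $\cH_a$ is the space of spherical harmonics of degree $a$. Let $h_a:=\dim\cH_a$ and $\nu:=\kappa-1$. The reproducing kernels of $\cH_a$ and $\cF_l$ are
$$Z_a(x,y)=\frac{a+\nu}\nu\,G_a^{(\nu)}(x\cdot y),\qquad Y_l(x,y)=G_l^{(\kappa)}(x\cdot y).$$
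The Gram map $\cG_l$ sends a symmetric operator on $\cF_l$ with kernel $A(x,y)$ to $A(x,x)\in\cF_{2l}$. We give operators the Hilbert--Schmidt norm. Then $\cG_l^*\varphi$ is multiplication by $\varphi$, compressed to $\cF_l$, and $\cG_l\cG_l^*$ has kernel $Y_l^2$. Denote the eigenvalue of $\cG_l\cG_l^*$ on $\cH_{2l-2j}$ by $D_l\lambda_{l,j}$.

Put $\jb j:=1+j/n$. Splitting the product $\prod_{s=1}^j(1+x/s)$ at $s=n$ gives
\begin{equation}\label{binom}
\binom{x+j}j=e^{O(n)}\jb j^x\quad(0\leq x\leq n),\qquad\text{and hence}\qquad R_l=e^{O(n)}\jb l^\kappa .
\end{equation}

\begin{lem}\label{spectrum} For $0\leq j\leq l$, the following hold:
\begin{enumerate}
\item $1\leq R_l\lambda_{l,j}\leq(n+1)^{3j}$.
\item $\lambda_{l,j}=e^{O(n)}(\jb j/\jb l)^\kappa$.
\end{enumerate}
\end{lem}
\begin{proof} By (T6) with $\lambda=\kappa$, we have $Y_l^2=\frac{D_l}{R_l}\sum_{r=0}^la_rY_{2l-2r}$, where
$$a_r=b_r\cdot\frac{2l-2r+\kappa}{2l-r+\kappa}\cdot\frac{b_{l-r}^2\,b_{2l}}{b_l^2\,b_{2l-r}}\cdot\frac{D_{2l-r}}{D_{2l-2r}}.$$
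So $R_l\lambda_{l,j}=a_0+\ldots+a_j$ with $a_0=1$. The sequence $(b_s)$ is increasing and log-concave. Hence the third factor lies between $(b_{l-r}/b_l)^2$ and $1$. The first and the last factor are each at most $(n+1)^r$. This proves (1).

For $r\leq l/2$, the last three factors are $e^{O(n)}$. Since $b_0+\ldots+b_j=\binom{\kappa+j}j$, formula (\ref{binom}) gives (2) for $j\leq l/2$. For larger $j$, use that $\lambda_{l,j}$ increases to $\lambda_{l,l}=1$.
\end{proof}

Let $J$ be the random variable with $\Pr(J=j)=h_{2d-2j}/N$. Then $\Pr(J\geq j)=D_{2d-2j}/N$, so (\ref{dims}) yields
\begin{equation}\label{J}\E J\leq d/n,\qquad\Pr(J<j)\leq jn/d\quad(j=0,1,\ldots).\end{equation}

\begin{prop}\label{roundS} The body $\cK(\Sigma)$ is round of radius $R_\delta^{-1/2}$.\end{prop}
\begin{proof} We argue in three steps.

\noindent\underline{Step 1}: Sections. We use symmetrization, as in \cite{AS}. An operator on $\cF_d$ of Hilbert--Schmidt norm at most $D_d^{-1/2}$ is a difference of two positive operators of trace at most $1$. So $\cK(\Sigma)$ contains the ellipsoid with semi-axis $\lambda_{d,j}^{1/2}$ on $\cH_{2d-2j}$. The normalized volume of an $r$-dimensional central section of an ellipsoid is at least the product of its $r$ shortest semi-axes. With $\log^-x:=\max\{0,-\log x\}$, this gives
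$$|\cK(\Sigma)\cap E|\geq R_\delta^{-(\dim E)/2}\exp\big(-\tfrac N2\,\E\log^-(R_\delta\lambda_{d,J})\big).$$
If $d\leq n^2$, the expectation vanishes by Lemma \ref{spectrum}(1). If $d>n^2$, Lemma \ref{spectrum}(2) gives $R_\delta\lambda_{d,J}\geq e^{-O(n)}\zeta^\kappa$ with $\zeta:=n(J+1)/d$. By (\ref{J}), $\Pr(\zeta\leq y)\leq y$, so $\E\log^-\zeta\leq1$. The expectation is therefore $O(n)=O(\varepsilon)$.

It remains to prove $|\widehat\Sigma|\lessapprox R_\delta^{-N/2}$. For $n=2$ this follows from Proposition \ref{roundP}, because $R_\delta=O(1)$. Let $n\geq3$.

\noindent\underline{Step 2}: Reduction to a Gaussian matrix. Let $f$ be uniformly distributed in $\widehat\Sigma$. Each $f(x)$ is a non-negative log-concave random variable of mean at most $1$, so $\E f(x)^2\leq2$. Hence $L:=\{f\in\widehat\Sigma\mid\|f\|_2\leq2\}$ has at least half the volume of $\widehat\Sigma$.

Choose weights $\rho_j>0$ and put $\varphi:=\sum_{j=0}^d\rho_j^{1/2}\xi_j$, with independent standard Gaussian vectors $\xi_j\in\cH_{2d-2j}$. Rescaling $\cH_{2d-2j}$ by $\rho_j^{1/2}$ and applying (T3), we get
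\begin{equation}\label{ury}
|L|^{1/N}\leq2\exp\big(\tfrac12\E\log(1/\rho_J)\big)\frac{\Omega}{\sqrt N},\qquad\Omega:=\E\sup_{f\in L}\int\varphi f .
\end{equation}

Choose an integer $m\geq0$, and put $l:=d+m$ and $T:=\cG_l^*\varphi$. For $f=\sum_sg_s^2\in L$, the kernel
$$A(x,y):=\frac{Y_m(x,y)}{D_m}\sum_sg_s(x)g_s(y)$$
defines a positive operator on $\cF_l$ with $\cG_lA=f$ and trace at most $1$. We have $(\sum_sg_s(x)g_s(y))^2\leq\frac12(f(x)^2+f(y)^2)$ and $\int Y_m(x,y)^2dy=D_m$. Thus $\|A\|_{S_2}^2\leq4/D_m$. For $p\geq2$, H\"older's inequality gives
$$\int\varphi f=\operatorname{tr}(TA)\leq\|T\|_{S_p}(4/D_m)^{1/p}.$$
By (T5) with $p=2+\log(D_l/D_m)$,
\begin{equation}\label{width}\Omega=O\Big(\sigma\sqrt{2+\log(D_l/D_m)}\Big),\qquad\sigma^2:=\|\E T^2\|_{op}.\end{equation}

The operator $\E T^2$ is the compression to $\cF_l$ of the operator with kernel $Y_l\sum_j\rho_jZ_{2d-2j}$. Put $t(a,b,c):=\int(Z_aZ_bZ_c)(x,y)\,dy$. The eigenvalue of $\E T^2$ on $\cH_a$ is
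\begin{equation}\label{eig}\frac1{h_a}\sum_j\rho_j\sum_bt(a,b,2d-2j),\end{equation}
where $a,b\in\{l,l-2,\ldots\}$. By (T6), $t\geq0$, and $t$ vanishes unless $a,b,c$ satisfy the triangle inequalities.

\noindent\underline{Step 3}: Choice of the parameters. In the ranges (I) and (II) of Lemma \ref{ranges} we have $\delta=d$, and we take $m=0$ and $\rho_j=(n+1)^{-6j}$. Then $\E\log(1/\rho_J)=O(\varepsilon)$ by (\ref{J}).

In range (I), note that the covariance of $T$ has non-zero eigenvalues $\rho_jD_d\lambda_{d,j}\leq D_d/R_d$. Adding an independent centred Gaussian matrix turns $T$ into $(D_d/R_d)^{1/2}$ times a standard Gaussian symmetric matrix. By Jensen's inequality, $\Omega\leq\E\|T\|_{op}=O(D_dR_d^{-1/2})$. Since $D_d^2\leq\binom{2d}dN$, inequality (\ref{ury}) gives the claim.

In range (II), the inner sum in (\ref{eig}) is at most
$$\sum_{a,b}t(a,b,2d-2j)=h_{2d-2j}D_d\lambda_{d,j}\leq(n+1)^{3j}ND_d/R_d .$$
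It vanishes unless $a\geq d-2j$. For such $a$, the inequality $h_{a+1}\leq(n+1)h_a$ gives $h_a\geq(n+1)^{-2j}h_d$. Also $h_d\geq D_dn/(n+d)$. Hence $\sigma^2\leq2(1+d/n)N/R_d$. As $\log n=O(\varepsilon)$ in this range, (\ref{ury}) and (\ref{width}) give the claim.

In range (III), take $m=\lceil d/n\rceil$ and $\rho_j=(\jb m/\jb{m+j})^{\nu+2}$. Then $\E\log(1/\rho_J)\leq\nu+2$ by (\ref{J}), and $\log(D_l/D_m)\leq n\log(n+1)$. So it suffices to show $\sigma^2\leq e^{O(n)}N/R_\delta$. In the notation of (T6) with $\lambda=\nu$, the non-zero values of $t$ are
\begin{align*}
t(a,b,c)&=\frac{(a+\nu)(b+\nu)(c+\nu)}{\nu^2(s+\nu)}\,\frac{\beta_{s-a}\beta_{s-b}\beta_{s-c}}{\beta_s}\,\frac{(2\nu)_s}{s!}\\
&=e^{O(n)}\jb a\jb b\jb c\big(\jb s\jb{s-a}\jb{s-b}\jb{s-c}\big)^{\nu-1},
\end{align*}
by (\ref{binom}). Likewise $h_a=e^{O(n)}\jb a^{2\nu}$.

Put $u:=m+j$, so that $c=2d-2j=2l-2u$, and put $r:=\min\{a,u\}$. In a non-zero term of (\ref{eig}), we have $0\leq s-c\leq r$, $s-b\leq a$, $s\leq2l$ and $l\leq a+2u$. In particular, at most $r+1$ values of $b$ contribute, and $\jb r/\jb a\leq3\jb u/\jb l$. Therefore
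$$\frac1{h_a}\sum_bt(a,b,c)\leq e^{O(n)}\jb l^{2\nu}\Big(\frac{\jb r}{\jb a}\Big)^\nu\leq e^{O(n)}\jb l^\nu\jb u^\nu .$$
Summing over $u\geq m$ with the weights $\rho_j$ gives $\sigma^2\leq e^{O(n)}\jb d^\nu\jb m^{\nu+1}$. Now $N=e^{O(n)}\jb d^{2\nu+1}$, and $\jb d/\jb m$ is within a constant factor of $\jb\delta$. Hence $\sigma^2/N\leq e^{O(n)}\jb\delta^{-\kappa}=e^{O(n)}/R_\delta$.
\end{proof}

\section{Computing the Volume of $C_i$}\label{sec:A}
We can now show that $\cK(C_i)$ has the size of $\cK(\cP)$ along $U_i^2$ and the size of $\cK(\Sigma)$ across it.

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Put $F:=U_i^2$. By Lemma \ref{decomp}, $\Pi_{F^\perp}\cK(C_i)=\Pi_{F^\perp}\cK(\Sigma)$. Hence (T1) and Propositions \ref{roundP} and \ref{roundS} give
$$|\widehat C_i|\lessapprox|\cK(\cP)\cap F|\cdot|\Pi_{F^\perp}\cK(\Sigma)|\approx R_\delta^{-N/2}e^{\theta_iN\Gamma}.$$

For the reverse inequality, take $E$ and $w$ from Proposition \ref{major}. Each $p\in B_\infty\cap E$ is the difference of the forms $(w\pm p)/2\in\cP\cap F\subseteq C_i$. Therefore $B_\infty\cap E\subseteq e^{O(\varepsilon)}\cK(C_i)$, and
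$$|\widehat C_i|\gtrapprox|B_\infty\cap E|\cdot|\Pi_{E^\perp}\cK(\Sigma)|\approx R_\delta^{-N/2}e^{\Gamma\dim E}.$$
Since $\Gamma\cdot(\theta_iN-\dim E)=O(n^{-1/3}N\Gamma)=O(\varepsilon N)$, we conclude that
$$\tfrac1N\log|\widehat C_i|=-\tfrac12\log R_\delta+\theta_i\Gamma+O(\varepsilon).$$
Subtracting this from the same formula for $j$ proves the first assertion. The second follows from $\Gamma=\frac{d-1}2\log n+O_d(1)$.
\end{proof}

\begin{cor}\label{curve} Fix $d\geq2$ and $t\in[0,1]$. If $n\to\infty$ and $i/k\to1-t^d$, then
$$\Big(\frac{v(C_i)}{v(\cP)}\Big)^{1/N}=n^{-\frac{d-1}2\left(2d\,t^{2d-1}-(2d-1)t^{2d}\right)+o(1)}.$$
\end{cor}
\begin{proof} Let $X_r$ be the first letter of $m_{n+i}$. Then $U_i$ lies between the degree $d$ parts of the ideals $(X_0,\ldots,X_{r-1})$ and $(X_0,\ldots,X_r)$. Hence $r/n\to1-t$. A monomial lies outside the square of such an ideal exactly when at most one of its letters is a generator. So $1-\theta_i\to t^{2d}+2d(1-t)t^{2d-1}$.
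\end{proof}

\section{Separation of Nearby Cones}\label{sec:B}
In this section we prove Theorem \ref{B} by placing many translates of a large part of $C_i$ inside $C_j$, with little overlap. Here, Lebesgue measures and balls refer to the Euclidean norm $\|\cdot\|_{co}$ of the coefficient vector.

Let $\ell(f)$ be the mean of $f$ under the standard Gaussian measure on $\R^{n+1}$, and put $\Phi(G):=\int_Ge^{-\ell(f)}df$ for $G\subseteq\cF_{2d}$. Since $\ell$ is proportional to the spherical mean, $\Phi(C_j)/\Phi(C_i)=v(C_j)/v(C_i)$. Expanding $g\in\cF_d$ in Hermite polynomials shows that $\ell(g^2)\geq\|g\|_{co}^2$.

\begin{lem}\label{flat} There are a number $\Lambda=O(D_d\log D_d)$ and a measurable set $G\subseteq C_i$ with $\Phi(G)\geq\frac12\Phi(C_i)$ that have the following property. Each $f\in G$ is congruent modulo $U_i^2$ to a form $\sum A_{st}m_sm_t$ with $\|A\|_{op}\leq\Lambda$.
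\end{lem}
\begin{proof} Give $\cF_d$ the norm $\ell(g^2)^{1/2}$. Let $q$ be the sum of the squares of an orthonormal basis, so that $\ell(q)=D_d$. On the sphere of radius $\sqrt\Lambda$, choose a $\frac1{2\sqrt\Lambda}$-net $\mathcal N$ with at most $(1+4\Lambda)^{D_d}$ points. For each $g$ on this sphere there is $g_0\in\mathcal N$ with $\|gg^t-g_0g_0^t\|_{op}\leq1$, and then $g^2-g_0^2+q\in\Sigma$. Define
$$G:=C_i\setminus\bigcup_{g_0\in\mathcal N}(g_0^2-q+C_i).$$
The removed set has $\Phi$-measure at most $(1+4\Lambda)^{D_d}e^{D_d-\Lambda}\Phi(C_i)$. This is at most $\frac12\Phi(C_i)$ for a suitable $\Lambda=O(D_d\log D_d)$.

Let $f\in G$. By construction, $f-g^2\notin C_i$ whenever $\ell(g^2)\geq\Lambda$. Decompose $f$ by Lemma \ref{decomp}, and let $A$ be a positive semi-definite Gram matrix of the SOS part in the monomial basis. An eigenvalue of $A$ above $\Lambda$ would give $g$ with $f-g^2\in C_i$ and $\ell(g^2)\geq\|g\|_{co}^2>\Lambda$, a contradiction.
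\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Mark $m_{n+i}$ and $m_{n+j}$. There are $O_d(1)$ types of degree at most $2d$. Let $\cF_\alpha$ be the span of the monomials of type $\alpha$, and let $\Delta_\alpha$ be its dimension. Then $\cF_\alpha\cF_{\alpha'}=\cF_{\alpha+\alpha'}$ and
\begin{equation}\label{types}\Delta_\alpha\asymp_d\prod_B(\#B)^{\alpha_B}\asymp_d\ell(s^{2\alpha}).\end{equation}
Both $U_i$ and $U_j$ are sums of spaces $\cF_\alpha$. Hence $U_j^2=U_i^2\oplus\bigoplus_{\gamma\in I}\cF_\gamma$ for a set $I$ of types, and $\Delta:=\sum_{\gamma\in I}\Delta_\gamma=(\theta_j-\theta_i)N$. Take $G$ and $\Lambda$ from Lemma \ref{flat}.

\noindent\underline{Claim 1}: For $f\in G$ and $\gamma\in I$, the component $f_\gamma\in\cF_\gamma$ satisfies $\|f_\gamma\|_{co}=O_d(\Lambda\Delta_\gamma^{1/4})$.

Each coefficient of $f_\gamma$ is a sum of $O_d(1)$ entries of the submatrices $A_{\alpha\alpha'}$ with $\alpha+\alpha'=\gamma$. Such a submatrix has operator norm at most $\Lambda$. By (\ref{types}), its rank is at most $\min\{\Delta_\alpha,\Delta_{\alpha'}\}=O_d(\Delta_\gamma^{1/2})$. This bounds its Hilbert--Schmidt norm and proves the claim.

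\noindent\underline{Claim 2}: The set $Q_\gamma:=\{p\in\cF_\gamma\mid|p|\leq\Delta_\gamma^{1/2}s^\gamma\text{ on }\R^{n+1}\}$ has volume at least $(c_d\sqrt{\Delta_\gamma/n})^{\Delta_\gamma}$.

By homogeneity in each block, it is enough to test the inequality where all $s_B=1$. On this set, the vector of monomials of type $\gamma$ has norm and Lipschitz constant $O_d(1)$. Give $p$ independent standard Gaussian coefficients. By the Sudakov--Fernique and Markov inequalities, the maximum of $|p|$ on the set is $O_d(\sqrt n)$ with probability at least $\frac12$. The claim follows because the Gaussian density is at most $1$.

Now write each $\gamma\in I$ as $\alpha+\alpha'$ with $\cF_\alpha,\cF_{\alpha'}\subseteq U_j$. Put $\tau:=(\Delta_{\alpha'}/\Delta_\alpha)^{1/2}$ and
$$w_\gamma:=\tfrac12\Delta_\gamma^{1/2}\big(\tau s^{2\alpha}+\tau^{-1}s^{2\alpha'}\big)\in U_j^2 .$$
Then $w_\gamma\geq\Delta_\gamma^{1/2}s^\gamma$, and $\ell(w_\gamma)=O_d(\Delta_\gamma)$ by (\ref{types}). Let $w:=\sum_\gamma w_\gamma$ and $Q:=\bigoplus_\gamma Q_\gamma$. For $p\in Q$ we have $0\leq w+p\leq2w$. So, by (\ref{face}),
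$$w+p+G\subseteq C_j,\qquad\Phi(w+p+G)\geq e^{-O_d(\Delta)}\Phi(C_i).$$

By Claim 1, the set of $p\in Q$ for which $w+p+G$ contains a given form lies in a product of balls of radii $O_d(\Lambda\Delta_\gamma^{1/4})$. Its volume is thus at most $\prod_\gamma O_d(\Lambda\Delta_\gamma^{-1/4})^{\Delta_\gamma}$. Integrating over $p\in Q$ and using Fubini's theorem and Claim 2, we obtain
$$\frac{\Phi(C_j)}{\Phi(C_i)}\geq\prod_{\gamma\in I}\Big(\frac{c_d\Delta_\gamma^{3/4}}{\sqrt n\,\Lambda}\Big)^{\Delta_\gamma}\geq\Big(\frac{c_d\,(\Delta/\#I)^{3/4}}{\sqrt n\,\Lambda}\Big)^\Delta .$$
The last step uses the convexity of $x\log x$. Since $\#I=O_d(1)$, $N\asymp_dn^{2d}$ and $\Lambda=O_d(n^d\log n)$, the theorem follows.
\end{proof}

\begin{cor}\label{many} Fix $d\geq2$. For large $n$, at least $c_d\,n^{2(d-1)/3}(\log n)^{-4/3}$ indices $i$ satisfy $v(C_i)\leq e^{-c_dn^d}v(C_{i+1})$.
\end{cor}
\begin{proof} Let $\eta$ be a sufficiently large constant multiple of $n^{-2(d-1)/3}(\log n)^{4/3}$. By Theorem \ref{B}, $\theta_j-\theta_i\geq\eta$ implies $v(C_j)\geq e^{\eta N}v(C_i)$. For large $n$, one step raises $\theta_i$ by at most $D_d/N\leq\eta$. Moreover, $\theta_0=D_2/N\to0$ and $\theta_{k-n}=1$. So the filtration contains at least $1/(4\eta)$ non-overlapping stretches on each of which $\theta$ grows by at least $\eta$. At least half of them have at most $8\eta k$ steps. Each of those contains a step with volume ratio at least $e^{N/(8k)}$.
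\end{proof}

\section{Dilation Factors of Single Steps}\label{sec:C}
Finally, we amplify each strict inclusion in (\ref{strict}) by using a separating form in few variables.

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
The middle inequality is clear.

For the upper bound, let $f\in\cP$ with $\int f=1$. Gaussian hypercontractivity bounds the ratio of the Gaussian $L^4$ and $L^2$ norms of $f$ by $3^d$. By H\"older's inequality, the ratio of its Gaussian $L^2$ and $L^1$ norms is at most $9^d$. Polar coordinates show that the latter ratio is no larger on the sphere. Hence $\|f-1\|_2\leq9^d$. By Lemma \ref{spectrum}, the eigenvalues of $\cG_d\cG_d^*$ are at least $D_d/R_d=b_d^2/b_{2d}\geq1$. So $f-1=\cG_dA$ with $\|A\|_{op}\leq9^d$. Since $1=\cG_d(\mathrm{Id}/D_d)$, the form $1+(f-1)/(9^dD_d)$ is SOS.

For the lower bound, let $X'$ be the ordered list consisting of $X_0,\ldots,X_3$ and the variables dividing $m_{n+i+1}$. It has $n'+1$ entries, where $3\leq n'\leq d+3$. We mark objects in these variables by a prime. Setting the other variables to zero maps $U_i$ and $U_{i+1}$ onto two consecutive spaces $U'_{i'}$ and $U'_{i'+1}$. By Lemma \ref{decomp}, it maps $C_i$ into $C'_{i'}$. The condition $i\geq n$ means $m_{n+i+1}\leq_{lex}X_0^{d-2}X_2^2$, so also $i'\geq n'$.

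By (\ref{strict}) and Lemma \ref{decomp}, there is a PSD form $f\in(U'_{i'+1})^2$ outside $C'_{i'}$. The cone $C'_{i'}$ is closed, being a sum of two closed subcones of a closed pointed cone (see also \cite{GHK3}). Hence $f+\tau|X'|^{2d}\notin C'_{i'}$ for some $\tau>0$. For given $d$, there are only finitely many pairs $(n',i')$. So $(f,\tau)$ can be taken from a finite list depending only on $d$.

As a form in all $n+1$ variables, $f$ lies in $C_{i+1}$ by (\ref{face}), and $0<\int f=O_d(n^{-d})$. If $f/\!\int f-1\in\lambda\widetilde C_i$, then $f+(\lambda-1)(\int f)|X|^{2d}\in C_i$. Restricting to $X'$ gives $(\lambda-1)\int f>\tau$. Thus $\lambda\geq1+c_dn^d$.
\end{proof}

\begin{rem} Two parts of ($Q$) are not settled here. For bounded $n$, Theorem \ref{A} says only that the volume radii of all $C_i$ are comparable, uniformly in $d$. Also, we have not determined $v(C_{i+1})/v(C_i)$ for a prescribed single step. In particular, we do not know whether $v(C_{n+1})/v(\Sigma)$ stays bounded as $n\to\infty$.
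\end{rem}

\end{document}
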